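\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4}
\begin{document}

\title{Spiral Imaging from a Single Phase-Insensitive Orbital Angular Momentum Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that correlated spiral imaging requires neither an interferometer nor higher radial modes. If the Gaussian pump is moved off the detection axis, one joint orbital angular momentum (OAM) spectrum of the $p=0$ modes determines the amplitude and phase of every finite object. We give an explicit inversion formula, linear in the coincidence rates, that involves no weak-scattering approximation. The spectrum determines all such objects if and only if the pump displacement and the crystal-object distance are both nonzero. We then turn to finite data. A pixelated object is recovered exactly, by a globally convergent iteration, from a number of rates proportional to the number of pixels. With $N$ photon pairs, an object of smoothness $\beta$ is recovered at any off-axis point with error of order $(\ln\ln N/\ln N)^\beta$, and no quantum measurement on the same pairs improves this order. A single-beam classical version is also described.
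\end{abstract}

\maketitle

\section{Introduction}

Spiral imaging probes an object through the changes it makes to the orbital angular momentum (OAM) spectrum of light \cite{torner,molina}. In the correlated spiral imaging (CSI) of Simon and Sergienko \cite{simon}, one photon of a downconverted pair meets the object, and the OAM values of both photons are recorded. The resulting joint spectrum can identify objects and their symmetries, as has been demonstrated with entangled \cite{uribe} and with random light \cite{yang}. To form an {\it image}, however, ref.~\cite{simon} adds an interferometer to measure the phases of the OAM amplitudes. The later development of the method \cite{fitzpatrick} concluded that two things are necessary: these phases, and the ability to distinguish radial modes with $p>0$.

Here we show that both requirements can be removed. We keep the phase-insensitive coincidence apparatus of \cite{simon}, detect only $p=0$, and move the pump sideways by a fixed distance. For objects of finite extent in an otherwise clear beam, we prove that (i) a single joint spectrum determines the full complex transmission function, by an explicit formula, (ii) a pixelated object is recovered exactly from a number of rates of the smallest possible order, and (iii) the error due to photon noise has the same order as for the best measurement that quantum mechanics allows on the same pairs.

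Other work on spiral imaging has probed spiral phase plates \cite{chen} or extracted object parameters from a measured complex spectrum \cite{xie}. Biphoton holography \cite{zia} recovers phases with a reference state and a camera. In mechanism, the present method is closest to in-line holography \cite{gabor}, where unscattered light is the reference and an unwanted twin image must be removed \cite{latychevskaia}. Maretzke \cite{maretzke} proved that a single in-line hologram determines any compactly supported object. That theorem uses analytic continuation of an intensity pattern known on an open set of positions. Our data are a discrete table of mode counts, and they call for a different argument. The idea of reading intensities where the reference dominates the scattered wave also underlies Novikov's formulas in scattering theory \cite{novikov}.

Section~\ref{hologram} writes the joint spectrum as a hologram, and section~\ref{imaging} inverts it. Section~\ref{finite} treats finite OAM range and photon number, and section~\ref{classical} gives the classical version. All results are analytical and refer to the ideal paraxial model of \cite{simon}.

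\section{Background}

\subsection{Modes and propagation}

Let the detection modes have waist $w_0$ at the crystal and Rayleigh range $z_R$, and let the object be a distance $z$ from the crystal. We use
\begin{equation}
\zeta=\sqrt2\,(x-iy)/w_0,\qquad \tau=z/z_R,\qquad dA=d^2\zeta/\pi ,
\end{equation}
and a bar denotes complex conjugation. At the crystal, the orthonormal $p=0$ Laguerre-Gauss modes are
\begin{equation}
e_l=\frac{\zeta^l e^{-|\zeta|^2/2}}{\sqrt{l!}},\qquad e_{-l}=\bar e_l\qquad(l\ge0).
\end{equation}
Propagation to the object is the unitary operator $U=\exp(2i\tau\,\partial_\zeta\partial_{\bar\zeta})$. For a polynomial $H$, a real center $c$, and $b>0$,
\begin{equation}
U\!\left[H(\zeta)e^{-b|\zeta-c|^2}\right]=\lambda_b\,H\!\big(c+\lambda_b(\zeta-c)\big)\,e^{-b\lambda_b|\zeta-c|^2},\qquad \lambda_b=\frac1{1+2ib\tau}.\label{prop}
\end{equation}
For $H=1$ this is the usual Gaussian beam. The general case follows by applying powers of $-b^{-1}\partial_{\bar\zeta}$, which commutes with $U$.

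\subsection{Finite objects}

A {\it finite object} is a measurable complex transmission function $T$, with $|T|\le1$, that equals $1$ outside some disk $\Omega=\{|\zeta|\le R\}$. Opaque shapes, phase objects, and transparencies in a finite opaque frame are all included. The radius $R$ is arbitrary, and $1-T$ need not be small.

\subsection{Pairs from a displaced pump}

Take a thin crystal at the waist of a Gaussian pump of radius $w_p$, displaced by $d\ge0$ along $x$:
\begin{equation}
\Phi(\zeta)=e^{-\eta|\zeta-s|^2},\qquad \eta=\frac{w_0^2}{2w_p^2}>0,\qquad s=\frac{\sqrt2\,d}{w_0}.
\end{equation}
Detecting the idler in mode $e_{l_2}$ leaves the signal in the state $\Phi\bar e_{l_2}$. The coincidence amplitude is therefore
\begin{equation}
\alpha_{l_1l_2}=C_0\int\overline{Ue_{l_1}}\;T\;U(\Phi\bar e_{l_2})\,dA .\label{amp}
\end{equation}
For $d=0$ this is the amplitude of \cite{simon}, with the sum over intermediate modes carried out. We fix $C_0$ so that $\alpha_{00}=1$ when there is no object. The joint spectrum is the table of rates $|\alpha_{l_1l_2}|^2$. Its sum $\|\alpha\|^2$ is finite, since
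\[
\sum_{l_1}|\alpha_{l_1l_2}|^2\le C_0^2\int|\Phi e_{l_2}|^2dA=O\big((1+\eta)^{-|l_2|}\big).
\]

\section{The joint spectrum as a hologram}\label{hologram}

Consider the quadrant $l_1=m\ge0$, $l_2=-n\le0$. Put $b=\eta+\frac12$, $\lambda=\lambda_b$, and $\mu=\lambda_{1/2}$. The field $\Phi e_n$ is a constant times $\zeta^ne^{-b|\zeta-\eta s/b|^2}/\sqrt{n!}$. Applying eq.~(\ref{prop}) to this field and to $e_m$ gives
\begin{equation}
\sqrt{m!\,n!}\;\alpha_{m,-n}=\int T\,g\,u^nv^m\,dA ,\label{moment}
\end{equation}
where $g\propto\exp(-b\lambda|\zeta-\eta s/b|^2-\bar\mu|\zeta|^2/2)$ is normalized by $\int g\,dA=1$, and
\begin{align}
u&=\lambda(\zeta-\zeta_v)=s+\lambda(\zeta-\zeta_c), & \zeta_v&=-2i\eta s\tau,\nonumber\\
v&=\bar\mu\,\bar\zeta=s+\bar\mu\,(\bar\zeta-\bar\zeta_c), & \zeta_c&=s(1+i\tau).\label{uv}
\end{align}
The reflection $\zeta\to\bar\zeta$ preserves $U$, $\Phi$, and $g$, and exchanges $e_l$ with $e_{-l}$. The other quadrants thus have the same form, with $\zeta$ replaced by $\bar\zeta$ in $u$, in $v$, or in both.

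Unless stated otherwise, assume from now on that $d>0$ and $z>0$. We separate the unscattered and scattered light:
\begin{equation}
\sqrt{m!\,n!}\;\alpha_{m,-n}=B_{mn}-M_{mn},\qquad M_{mn}=\int_\Omega f\,u^nv^m\,dA,\qquad f=(1-T)g .
\end{equation}
Since $U$ is unitary, the unscattered part may be evaluated at the crystal. With $a=1+\eta$ and $x_0=\eta s/a$,
\begin{equation}
B_{mn}=a\int\zeta^n\bar\zeta^m e^{-a|\zeta-x_0|^2}dA=\sum_{j=0}^{\min(m,n)}\binom mj\binom nj\frac{j!}{a^j}\,x_0^{m+n-2j}.\label{B}
\end{equation}
Misalignment is known to spread an OAM spectrum \cite{vasnetsov}. Here it places a known, positive reference amplitude in every channel. Let $\kappa=\min(x_0,a^{-1/2})<1$, and let $\rho\ge1$ bound $|u|$ and $|v|$ on $\Omega$. Keeping only the last term of eq.~(\ref{B}), we have
\begin{equation}
B_{mn}\ge\kappa^{m+n}\min(m,n)!\,,\qquad |M_{mn}|\le\rho^{m+n}\int_\Omega|f|\,dA .\label{bounds}
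\end{equation}
The reference grows factorially, while the scattered part grows at most exponentially. {\it Every finite object is therefore a weak scatterer in the channels where $m$ and $n$ are large and comparable.} In particular, $(n!)^2|\alpha_{n,-n}|^2/B_{nn}^2\to1$, so the normalization of a complete spectrum can be read from the spectrum itself.

From the measured rates we form
\begin{equation}
D_{mn}\equiv B_{mn}-\frac{m!\,n!\,|\alpha_{m,-n}|^2}{B_{mn}}=M_{mn}+\bar M_{mn}-\frac{|M_{mn}|^2}{B_{mn}} .\label{D}
\end{equation}
To describe weighted sums of these data, let $Q=\sum Q_{mn}u^nv^m$ be a polynomial in two independent variables, and define
\begin{equation}
Q^+(\zeta)=Q\big(u(\zeta),v(\zeta)\big),\qquad Q^-(\zeta)=Q\big(\overline{u(\zeta)},\overline{v(\zeta)}\big),\qquad \|Q\|=\sum|Q_{mn}|\Lambda^{m+n},
\end{equation}
with $\Lambda=\rho^2/\kappa$. Then $\|Q_1Q_2\|\le\|Q_1\|\,\|Q_2\|$, and $|Q^\pm|\le\|Q\|$ on $\Omega$. Equation~(\ref{D}) gives the exact identity
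\begin{equation}
\sum_{m,n}Q_{mn}D_{mn}=\int_\Omega f\,Q^+dA+\int_\Omega\bar f\,Q^-dA-\sum_{m,n}Q_{mn}\frac{|M_{mn}|^2}{B_{mn}} .\label{three}
\end{equation}
The terms on the right are the image, the twin image, and the self-interference of the scattered light.

\section{Imaging}\label{imaging}

\subsection{Reconstruction weights}\label{weights}

We seek weights that focus the first term of eq.~(\ref{three}) on a chosen point $\zeta_*$ and suppress the other two. The target point-spread function is
\begin{equation}
\psi_K(\zeta)=K^2\psi(K\zeta),\qquad \psi(\zeta)=\int\chi(\xi)\,e^{i\,{\rm Re}(\bar\xi\zeta)}\,d^2\xi .
\end{equation}
Here $\chi$ is smooth, radial, supported in $|\xi|\le1$, constant near $0$, and scaled so that $\int\psi\,dA=1$. Thus $\psi$ is radial, decays faster than any power, and has vanishing moments of every positive order.

Fix an integer $q\ge1$ and a compact set $Z\subset\Omega$ that avoids the three points $0,\zeta_v,\zeta_c$. Constants $C$ may change from line to line. They may depend on the apparatus, $R$, $Z$, and $q$, but not on $K$, $\zeta_*$, or the object.

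{\it For every $\zeta_*\in Z$ and every integer $K\ge1$, there is a polynomial $Q$ such that}
\begin{align}
&Q_{mn}=0\ \text{ unless }\ K\le m,n\le CK,\qquad \|Q\|\le C^K,\label{Qa}\\
&\int_\Omega|Q^+(\zeta)-\psi_K(\zeta-\zeta_*)|\,dA\le CK^{1-2q},\label{Qb}\\
&|Q^-|\le Ce^{-K}\ \text{ on }\Omega .\label{Qc}
\end{align}
We construct $Q$ from three factors, one for each term of eq.~(\ref{three}).

{\bf Focusing.} By eq.~(\ref{uv}), $\zeta$ is an affine function of $u$, and $\bar\zeta$ is an affine function of $v$. So for $|\xi|\le1$ there is an affine polynomial $\ell_\xi$ with $\ell_\xi^+={\rm Re}[\bar\xi(\zeta-\zeta_*)]$ and $\|\ell_\xi\|\le C_1$. Choose an integer $\nu_0\ge\max(2,2e^2R)$ and set
\begin{equation}
J=K^2\int\chi(\xi)\sum_{j<\nu_0K}\frac{(iK\ell_\xi)^j}{j!}\,d^2\xi .
\end{equation}
On $\Omega$ we have $|K\ell_\xi^+|\le2RK$, so the Taylor remainder of the exponential is at most $(2RK)^{\nu_0K}/(\nu_0K)!\le e^{-2K}$. Hence
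\begin{equation}
\|J\|\le CK^2e^{C_1K},\qquad |J^+-\psi_K(\zeta-\zeta_*)|\le Ce^{-K}\ \text{ on }\Omega .\label{J}
\end{equation}

{\bf Avoiding the low-order channels.} The next factor makes $Q$ an incomplete polynomial in the sense of Lorentz \cite{lorentz}. Since $\overline{u(\zeta)}$ is affine in $v(\zeta)$, and $\overline{v(\zeta)}$ is affine in $u(\zeta)$, there is a quartic polynomial $V$, divisible by $uv$, with
\[
V^+(\zeta)=\frac{|u(\zeta)v(\zeta)|^2}{|u(\zeta_*)v(\zeta_*)|^2}.
\]
The denominator is bounded below on $Z$, because $uv$ vanishes only at $0$ and $\zeta_v$. Take an integer $k$ that bounds $V^+$ on $\Omega$ for all $\zeta_*\in Z$, and set
\begin{equation}
G=1-\Big\{1-V\big[1+(1-V)/k\big]^k\Big\}^q .
\end{equation}
This polynomial is also divisible by $uv$. For $0\le y\le k$, the function $y[1+(1-y)/k]^k$ lies between $0$ and $ye^{1-y}\le1$. At $y=1$ it has value $1$ and derivative $0$. Since $|V^+-1|\le C|\zeta-\zeta_*|$, it follows that on $\Omega$
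\begin{equation}
|G^+|\le1,\qquad |1-G^+|\le C|\zeta-\zeta_*|^{2q}.\label{G}
\end{equation}

{\bf Removing the twin.} Let $W=(u-s)(v-s)/(\lambda\bar\mu)$. From eq.~(\ref{uv}),
\begin{equation}
W^+=|\zeta-\zeta_c|^2,\qquad W^-=e^{2i\gamma}|\zeta-\zeta_c|^2,\qquad \gamma=\arctan(2b\tau)-\arctan\tau .
\end{equation}
The angle $\gamma$ is the difference between the Gouy phases of the heralded beam and the detection mode. It lies in $(0,\pi/2)$, since $2b>1$ and $\tau>0$. {\it The Gouy phase thus places the image and its twin on different rays of the complex $W$ plane.} Separating two real planes in $\mathbb C^2$ by such a quadratic is a device from the theory of polynomial convexity \cite{kallin,weinstock}.

Put $t=|\zeta_*-\zeta_c|^2>0$ and $t_1=\max_\Omega|\zeta-\zeta_c|^2$. Let $\Gamma$ be the union of the segments $[0,t_1]$ and $e^{2i\gamma}[0,t_1]$. Define
\[
Y_t(w)=\frac{|w-t|^{2q}}{(w-t)^{2q}},\qquad Y_t(t)=1 .
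\]
This function equals $1$ on the first segment, and $t$ does not lie on the second. It is therefore jointly continuous in $w\in\Gamma$ and $t>0$.

By Mergelyan's theorem \cite{rudin}, every continuous function on a compact plane set with empty interior and connected complement is a uniform limit of polynomials. So there is a polynomial $Y$ with $|Y-Y_t|<\frac12$ on $\Gamma$. The same $Y$ works for nearby $t$, and by compactness finitely many choices serve all $\zeta_*\in Z$. Set
\begin{equation}
E=1-\Big(\frac{W-t}{2t_1}\Big)^{2q}\,Y(W).
\end{equation}
When $W$ takes a value $w\in\Gamma$, the number $\delta=|(w-t)/2t_1|^{2q}$ lies in $[0,1]$, and $E$ differs from $1-\delta$ by at most $\delta/2$. Hence $|E|\le1-\delta/2$. On the second segment, $\delta$ is bounded away from zero, uniformly for $\zeta_*\in Z$. So there is a constant $\theta<1$ such that on $\Omega$
\begin{equation}
|E^+|\le1,\qquad |1-E^+|\le C|\zeta-\zeta_*|^{2q},\qquad |E^-|\le\theta .\label{E}
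\end{equation}

{\bf The product.} The degrees and norms of $G$ and $E$ are bounded independently of $K$ and $\zeta_*$. Choose an integer $\nu$ such that $e^{C_1}\|G\|\theta^\nu\le e^{-2}$ for all $\zeta_*\in Z$, and set
\begin{equation}
Q=J\,(GE^\nu)^K .\label{Q}
\end{equation}
This polynomial is divisible by $(uv)^K$, has degree at most $CK$, and has norm at most $C^K$. This proves eq.~(\ref{Qa}). Next, $|Q^-|\le\|J\|(\|G\|\theta^\nu)^K\le CK^2e^{-2K}$, which proves eq.~(\ref{Qc}).

Finally, $S=(GE^\nu)^+$ satisfies $|S|\le1$ and $|1-S^K|\le K|1-S|\le CK|\zeta-\zeta_*|^{2q}$, by eqs.~(\ref{G}) and (\ref{E}). Together with eq.~(\ref{J}), this gives
\[
|Q^+-\psi_K(\zeta-\zeta_*)|\le Ce^{-K}+CK|\zeta-\zeta_*|^{2q}\,|\psi_K(\zeta-\zeta_*)| .
\]
Since $\int|\zeta|^{2q}|\psi_K|\,dA=CK^{-2q}$, integration proves eq.~(\ref{Qb}).

\subsection{The inversion formula}

With these weights, which do not depend on the object, define the image
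\begin{equation}
\boxed{\;T_K(\zeta_*)=1-\frac1{g(\zeta_*)}\sum_{m,n}Q_{mn}\left(B_{mn}-\frac{m!\,n!}{B_{mn}}\,|\alpha_{m,-n}|^2\right).\;}\label{inv}
\end{equation}
Let $\mathcal E_K[T]$ be the remainder in
\begin{equation}
T_K(\zeta_*)=1-\frac{(\psi_K*f)(\zeta_*)}{g(\zeta_*)}+\mathcal E_K[T],\label{conv}
\end{equation}
where the convolution is taken with measure $dA$. For any two objects in $\Omega$,
\begin{equation}
|\mathcal E_K[T]-\mathcal E_K[T']|\le CK^{1-2q}\,\|T-T'\|_\infty ,\qquad \mathcal E_K[1]=0 .\label{err}
\end{equation}
To verify this, note that $|g|$ is bounded above and below on $\Omega$. The first two terms of eq.~(\ref{three}) are then controlled by eqs.~(\ref{Qb}) and (\ref{Qc}). For the third, eq.~(\ref{bounds}) gives, when $m,n\ge K$,
\[
\frac{\big||M_{mn}|^2-|M'_{mn}|^2\big|}{B_{mn}}\le\frac{(|M_{mn}|+|M'_{mn}|)\,|M_{mn}-M'_{mn}|}{B_{mn}}\le\frac{C\Lambda^{m+n}}{K!}\,\|T-T'\|_\infty .
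\]
By eq.~(\ref{Qa}), its total contribution is at most $(C^K/K!)\|T-T'\|_\infty$, which decays faster than any power of $K$.

The points $\zeta_v$ and $\zeta_c$ are reached through the opposite quadrant. The rates $|\alpha_{-m,n}|^2$ of $T(\zeta)$ are the rates $|\alpha_{m,-n}|^2$ of $T(\bar\zeta)$, and neither $\bar\zeta_v$ nor $\bar\zeta_c$ is one of the three excluded points. For $\zeta_*$ near $\zeta_v$ or $\zeta_c$, we therefore apply the weights for $\bar\zeta_*$ to that quadrant. Because $g$ and $\psi$ are reflection symmetric, eqs.~(\ref{conv}) and (\ref{err}) then hold uniformly on any annulus $0<r_0\le|\zeta_*|\le R$.

As $K\to\infty$, $\psi_K*f\to f$ at every Lebesgue point of $f$, since $\psi$ decays rapidly and has unit integral \cite{stein}. This proves the main result.

\medskip\noindent{\bf Result 1.} {\it Let $d>0$ and $z>0$. For every finite object, $T_K\to T$ almost everywhere in $\Omega$, and at every off-axis point where $T$ is continuous. In particular, two finite objects with the same $p=0$ joint spectrum, even up to normalization, are equal almost everywhere.}
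\medskip

For the last statement, we enclose both objects in one disk and use the remark after eq.~(\ref{bounds}). There is no remaining ambiguity of rotation, reflection, conjugation, or overall phase. Since eq.~(\ref{inv}) uses only $m,n\ge K$, the conclusion also survives the loss of any finite number of rows and columns of the spectrum.

\subsection{Displacement and distance are both necessary}

If $d=0$, the integrand of eq.~(\ref{amp}) is $T$ times a single angular harmonic, of order $|l_1+l_2|$. Each harmonic of $T$ of nonzero order can then be given an arbitrary phase without changing any rate. For example, the objects equal to
\[
\tfrac12+\tfrac14\left[\cos\phi+\cos(2\phi+\vartheta)\right]
\]
inside $\Omega$, with $\phi$ the azimuthal angle, have the same spectrum for all $\vartheta$. They are not all rotations or reflections of one another: the maximum inside $\Omega$ is $1$ for $\vartheta=0$ and $25/32$ for $\vartheta=\pi$. For the centered pump used there, this confirms the conclusion of \cite{simon,fitzpatrick} that the spectrum alone gives no image.

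If $z=0$, then $U$ is the identity. Changing variables $\zeta\to\bar\zeta$ in eq.~(\ref{amp}) shows that replacing $T(\zeta)$ by $\overline{T(\bar\zeta)}$ conjugates every amplitude, so the spectrum is again unchanged. Hence {\it the joint spectrum determines all finite objects if and only if $d$ and $z$ are both nonzero.}

\section{Imaging with finite data}\label{finite}

We now assume that the rates have been normalized by a calibration with no object present.

\subsection{Finite OAM range}

Suppose the object is constant on each of a known set of disjoint square pixels in $\Omega$, and equals $1$ elsewhere. The pixels have side $h\le1$, and their centers $\zeta_j$ satisfy $|\zeta_j|\ge r_0>0$. Let $F(T)$ be the vector of values $T_K(\zeta_j)$ computed from the spectrum of $T$, with $q=1$. Let $F_{\rm meas}$ be the same vector computed from the measured spectrum. Let $\Pi$ move each pixel value to the nearest point of the closed unit disk.

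\medskip\noindent{\bf Result 2.} {\it There is a constant $C$, independent of $h$, such that the rates with $|l_1|,|l_2|\le C/h$ determine all pixel values exactly. For a suitable $K$ of order $1/h$, and from any starting object, the iteration}
\begin{equation}
T\ \longmapsto\ \Pi\,[\,T-F(T)+F_{\rm meas}\,]\label{iter}
\end{equation}
{\it at least halves the largest pixel error at every step.}
\medskip

To see this, let $\Delta=T-T'$ be the difference of two such objects. It is constant within distance $h/2$ of $\zeta_j$, and $g$ is bounded and Lipschitz. Therefore
\[
|(\psi_K*g\Delta)(\zeta_j)-g(\zeta_j)\Delta(\zeta_j)|\le C\|\Delta\|_\infty\left(\frac1K+\int_{|\zeta|\ge Kh/2}|\psi|\,dA\right)\le\frac{C\|\Delta\|_\infty}{Kh}.
\]
Equations~(\ref{conv}) and (\ref{err}) now give $\|F(T)-F(T')-\Delta\|_\infty\le C_2\|\Delta\|_\infty/(Kh)$. Take $K=\lceil2C_2/h\rceil$. Since $\Pi$ does not increase distances, the map (\ref{iter}) is a contraction with factor $\frac12$, and the true object is its fixed point. The OAM range follows from eq.~(\ref{Qa}). This proves Result 2. It also shows that an error in $F_{\rm meas}$ moves the fixed point by at most twice that error.

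If $n_{\rm pix}$ pixels cover a fixed area, the method uses $O(h^{-2})=O(n_{\rm pix})$ rates. At least $2n_{\rm pix}$ are needed, because an open subset of $\mathbb R^{2n_{\rm pix}}$ has no continuous one-to-one map into a Euclidean space of lower dimension. The number of rates, and hence also the largest OAM value, are thus of optimal order.

\subsection{Photon noise}

One might still expect phase measurements to give a much better image for a given number of photons. To make the comparison, let $N$ be the mean count in the $(0,0)$ channel with no object. Pairs are emitted independently. The number with both photons in $p=0$ modes is then Poisson distributed with mean $N\|\alpha\|^2$, and each such pair is in the state $\alpha/\|\alpha\|$. Sorting by OAM gives independent Poisson counts $N_{l_1l_2}$ with means $N|\alpha_{l_1l_2}|^2$.

Fix $\beta,L>0$ and a point with $0<|\zeta_*|<R$. Consider the objects in $\Omega$ for which $1-T$ has H\"older $C^\beta$ norm at most $L$ on the plane. Constants may now depend on these choices.

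\medskip\noindent{\bf Result 3.} {\it For large $N$ and suitable $q$ and $K$, eq.~(\ref{inv}), with $N_{l_1l_2}/N$ in place of $|\alpha_{l_1l_2}|^2$, estimates $T(\zeta_*)$ with root-mean-square error at most}
\begin{equation}
C\left(\frac{\ln\ln N}{\ln N}\right)^{\beta}\label{rate}
\end{equation}
{\it for every object in the class. Conversely, for any fixed $d,z\ge0$, every estimate based on any quantum measurement of the $p=0$ pairs has worst-case error at least a positive constant times (\ref{rate}). This includes interferometric measurements and joint measurements on all the pairs.}
\medskip

{\bf Upper bound.} Choose $2q-1\ge\beta$. Taylor's theorem and the vanishing moments of $\psi$ give $|\psi_K*f-f|\le CK^{-\beta}$. By eqs.~(\ref{conv}) and (\ref{err}), the bias is at most $CK^{-\beta}$. By eq.~(\ref{bounds}), the estimate of $D_{mn}$ has variance
\[
\frac{m!\,n!}{N}\,\frac{|B_{mn}-M_{mn}|^2}{B_{mn}^2}\le\frac{C\,m!\,n!\,\Lambda^{2(m+n)}}{N}.
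\]
Using eq.~(\ref{Qa}), the standard deviation of the image is thus at most
\[
C\|Q\|\,\lceil CK\rceil!\;N^{-1/2}\le e^{C_3K\ln K}N^{-1/2}\qquad(K\ge2).
\]
For $K=\lfloor\ln N/(4C_3\ln\ln N)\rfloor$ and large $N$, this is at most $N^{-1/4}$. The bias dominates, giving eq.~(\ref{rate}). For a fixed pixel grid $K$ stays fixed, and Result 2 gives the faster rate $O(N^{-1/2})$.

{\bf Lower bound.} We use the two-point method \cite{tsybakov}. Logarithmic rates are familiar from other problems with noisy moments \cite{goldenshluger}.

Write $\zeta=\zeta_*+r(\xi_1+i\xi_2)$, with $r$ so small that the square $|\xi_1|,|\xi_2|\le2$ lies in the interior of $\Omega$. Let $\varphi$ be smooth and supported in $(-\frac12,\frac12)$, with $\varphi(0)=1$. Define
\begin{equation}
\Delta(\zeta)=\frac{\epsilon K^{-\beta}}{g(\zeta)}\,\varphi(\xi_2)\binom{2K}{K}^{-1}\sum_{j=-K}^{K}(-1)^j\binom{2K}{K+j}\varphi(K\xi_1-j).
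\end{equation}
The terms have disjoint supports within the square, and the ratios of binomial coefficients are at most $1$. Derivatives of order $k$ are therefore $O(\epsilon K^{k-\beta})$, so $\|\Delta\|_{C^\beta}\le C\epsilon$. Also, $|\Delta(\zeta_*)|=\epsilon K^{-\beta}/|g(\zeta_*)|$.

Let $\omega$ be smooth, supported in $\Omega$, and equal to $1$ on the square, with $0\le\omega\le1$. If we choose first $\epsilon_1$ and then $\epsilon$ small enough, both $T=1-\epsilon_1\omega$ and $T'=T+\Delta$ belong to the class for every $K$.

The sum over $j$ is a finite difference of order $2K$. Consequently $g\Delta$ integrates to zero against every polynomial in $\zeta,\bar\zeta$ of degree less than $2K$. By eq.~(\ref{moment}) and its counterparts in the other quadrants, which hold for all $d,z\ge0$, the two objects have identical amplitudes whenever $|l_1|+|l_2|<2K$. The remaining amplitudes give
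\begin{equation}
\|\alpha-\alpha'\|^2\le C\!\sum_{m+n\ge2K}\frac{\rho^{2(m+n)}}{m!\,n!}=C\sum_{j\ge2K}\frac{(2\rho^2)^j}{j!}\le\frac{C^K}{(2K)!}.
\end{equation}
For $K=\lceil\ln N/\ln\ln N\rceil$, the right side is $N^{-2+o(1)}$.

Summing over the number of pairs, the square-root fidelity between the two states of the light is
\begin{equation}
\mathcal F=e^{-N(\|\alpha\|^2+\|\alpha'\|^2)/2}\sum_{j\ge0}\frac{(N|\langle\alpha,\alpha'\rangle|)^j}{j!}\ \ge\ e^{-N\|\alpha-\alpha'\|^2/2}\ \longrightarrow\ 1 .\label{fid}
\end{equation}
The outcome distributions of any measurement differ in total variation by at most $\sqrt{1-\mathcal F^2}$ \cite{fuchs}. For one of the two objects, any estimate therefore errs by at least $|\Delta(\zeta_*)|/2$ with probability at least $\frac12-o(1)$. This completes the proof of Result 3.

The slow rate (\ref{rate}) is thus a property of the $p=0$ pairs from a fixed Gaussian pump. Measuring the phases of their amplitudes can reduce the worst-case error by at most a constant factor. The lower bound does not apply to schemes that also use pairs containing a $p>0$ photon.

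\section{Classical single-beam version}\label{classical}

In eq.~(\ref{amp}) the idler serves only to prepare the field $\Phi\bar e_{l_2}$, as in the advanced-wave picture \cite{klyshko}. The same fields can be made from a laser with a programmable hologram and sent through the object one at a time, with the same relative powers. The powers found in the $p=0$ output modes are proportional to $|\alpha_{l_1l_2}|^2$, and the photocounts are again Poisson distributed. Coherent states with amplitudes $\sqrt N\alpha$ and $\sqrt N\alpha'$ have an overlap of modulus $e^{-N\|\alpha-\alpha'\|^2/2}$, which is the bound used in eq.~(\ref{fid}).

Results 1--3 therefore hold for this arrangement as well. The second, correlated beam that ref.~\cite{simon} considered necessary for phase recovery can be omitted, because the light that passes around the object serves as the reference.

\section{Conclusion: Extensions and Limitations}

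{\bf Crystal thickness.} The inversion formula does not depend on the thin-crystal limit. In the double-Gaussian model \cite{law}, the pair amplitude is
\[
\exp\!\big(-\eta|(\zeta_1+\zeta_2)/2-s|^2-\sigma|\zeta_1-\zeta_2|^2\big),\qquad \sigma>\eta/4 .
\]
Put $\Sigma=\sigma+\eta/4+1/2$. Gaussian integration over the idler gives a heralded field proportional to $(c_1\zeta+c_2)^ne^{-b|\zeta-c_3|^2}/\sqrt{n!}$, where
\[
c_1=\frac{\sigma-\eta/4}{\Sigma},\qquad c_2=\frac{\eta s}{2\Sigma},\qquad b=\frac12+\frac{\sigma\eta-1/4}{\Sigma},\qquad c_3=\frac{\eta s(1+c_1)}{2b}
\]
are all positive. With $a=b+\frac12$ and $x_0=bc_3/a$, the factor $x_0^{m+n-2j}$ in eq.~(\ref{B}) becomes $c_1^jx_0^{m-j}(c_1x_0+c_2)^{n-j}$. So eq.~(\ref{bounds}) holds with a new $\kappa$.

If $\sigma\eta\ne\frac14$, then $0<|\gamma|<\pi/2$, and the lines ${\rm Im}\,u=0$ and ${\rm Im}\,v=0$ meet at a single point $\zeta_c$. The construction of section~\ref{weights} then applies with $W=[u-u(\zeta_c)][v-v(\zeta_c)]/(c_1\lambda\bar\mu)$, and eq.~(\ref{inv}) again recovers $T$ almost everywhere.

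{\bf Limitations.} The argument needs a clear beam around the object, so it does not cover infinite strips or apertures in an infinite screen. It assumes exact mode projections and known values of $d$, $z$, and $\eta$. The constants in the proofs have not been optimized and may be large, especially for small $d$ or $\gamma$, or near the axis. Finding the best displacement, distance, and weights for the OAM range of a given sorter remains open.

\begin{thebibliography}{99}
\bibitem{torner} L. Torner, J. P. Torres, and S. Carrasco, Opt. Express {\bf 13}, 873 (2005).
\bibitem{molina} G. Molina-Terriza, L. Rebane, J. P. Torres, L. Torner, and S. Carrasco, J. Eur. Opt. Soc. Rapid Publ. {\bf 2}, 07014 (2007).
\bibitem{simon} D. S. Simon and A. V. Sergienko, Phys. Rev. A {\bf 85}, 043825 (2012); arXiv:1201.5623.
\bibitem{uribe} N. Uribe-Patarroyo, A. Fraine, D. S. Simon, O. Minaeva, and A. V. Sergienko, Phys. Rev. Lett. {\bf 110}, 043601 (2013); arXiv:1209.4130.
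\bibitem{yang} Z. Yang {\it et al.}, Light Sci. Appl. {\bf 6}, e17013 (2017); arXiv:1609.08741.
\bibitem{fitzpatrick} C. A. Fitzpatrick, D. S. Simon, and A. V. Sergienko, Int. J. Quantum Inf. {\bf 12}, 1560013 (2014); arXiv:1310.2453.
\bibitem{chen} L. Chen, J. Lei, and J. Romero, Light Sci. Appl. {\bf 3}, e153 (2014).
\bibitem{xie} G. Xie {\it et al.}, Opt. Lett. {\bf 42}, 4482 (2017).
\bibitem{zia} D. Zia, N. Dehghan, A. D'Errico, F. Sciarrino, and E. Karimi, Nat. Photon. {\bf 17}, 1009 (2023); arXiv:2301.13046.
\bibitem{gabor} D. Gabor, Nature {\bf 161}, 777 (1948).
\bibitem{latychevskaia} T. Latychevskaia and H.-W. Fink, Phys. Rev. Lett. {\bf 98}, 233901 (2007).
\bibitem{maretzke} S. Maretzke, Inverse Problems {\bf 31}, 065003 (2015); arXiv:1409.4794.
\bibitem{novikov} R. G. Novikov, Bull. Sci. Math. {\bf 139}, 923 (2015).
\bibitem{vasnetsov} M. V. Vasnetsov, V. A. Pas'ko, and M. S. Soskin, New J. Phys. {\bf 7}, 46 (2005).
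\bibitem{lorentz} G. G. Lorentz, in {\it Pad\'e and Rational Approximation}, edited by E. B. Saff and R. S. Varga (Academic, 1977), p.~289.
\bibitem{kallin} E. Kallin, in {\it Proceedings of the Conference on Complex Analysis, Minneapolis 1964} (Springer, 1965), p.~301.
\bibitem{weinstock} B. M. Weinstock, Math. Ann. {\bf 282}, 131 (1988).
\bibitem{rudin} W. Rudin, {\it Real and Complex Analysis}, 3rd ed. (McGraw-Hill, 1987), Theorem 20.5.
\bibitem{stein} E. M. Stein and G. Weiss, {\it Introduction to Fourier Analysis on Euclidean Spaces} (Princeton, 1971), Chap.~I, Theorem 1.25.
\bibitem{tsybakov} A. B. Tsybakov, {\it Introduction to Nonparametric Estimation} (Springer, 2009), Chap.~2.
\bibitem{goldenshluger} A. Goldenshluger and V. Spokoiny, Probab. Theory Relat. Fields {\bf 128}, 123 (2004).
\bibitem{fuchs} C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory {\bf 45}, 1216 (1999).
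\bibitem{klyshko} A. V. Belinskii and D. N. Klyshko, JETP {\bf 78}, 259 (1994).
\bibitem{law} C. K. Law and J. H. Eberly, Phys. Rev. Lett. {\bf 92}, 127903 (2004).
\end{thebibliography}

\end{document}
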